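\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Noise}{{\mathcal E}}
\newcommand{\UCM}{{\mathbf u}}
\newcommand{\bra}{\langle}
\newcommand{\cet}{\rangle}

\begin{document}

\begin{center}
{\LARGE A criterion for the discretization invariance

\vspace{.3cm}

of sparsity-promoting priors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.8cm}

\noindent{\sc Abstract.} {\it
A sparsity-promoting prior for the inverse problem $M=AU+\Noise$ is usually obtained by restricting the density $\exp(-\|Lu\|_{L^p}^p)$, $1\le p<2$, to a finite-dimensional space of functions. We determine, for an arbitrary linear operator $L$, when these priors converge as the space is refined. The answer is the same for all discretizations. Either the priors converge to one canonical non-Gaussian measure, and the conditional mean estimates converge with them, or their mass escapes to infinity. The first case occurs if and only if a Gaussian measure built from $L$ and its Lewis weights exists, and the two covariances then agree within a factor of four. We obtain discretization-invariant priors for redundant frames, and Besov priors on $\R^d$ that are invariant under all translations and rotations. Total variation, the Gagliardo norm of $B^s_{11}$, and all finite banks of filters that are not band-limited fall in the second case. For $p>2$ the limit can depend on the discretization.}

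\medskip

{\bf Keywords.} Inverse problem, Bayesian inversion, discretization invariance, analysis prior, Besov space, frame, Lewis weights

{\bf AMS classification.} 65J22, 60B10, 62F15, 42C15, 46B09

\section{Introduction}

Suppose that a function $U$ is to be recovered from the indirect measurement
\begin{equation}\label{model}
M=AU+\Noise,
\end{equation}
where $A$ is a linear operator and $\Noise$ is Gaussian white noise. A device records only $m_k=P_km$, where $m$ is a realization of $M$ and $P_k$ is an orthogonal projection of finite rank. For computations one represents the unknown in a finite-dimensional space $Y_n$, spanned for instance by finite elements, trigonometric functions or wavelets, and places a prior on $Y_n$.

The usual way to obtain a sparsity-promoting prior is to start from a regularization functional, or {\em energy},
\begin{equation}\label{energy}
J(u)=\int_I|Lu(z)|^p\,d\lambda(z),\qquad 1\le p<2.
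\end{equation}
Here $Lu$ may be the gradient of $u$, its coefficients in a frame, or the output of a family of filters. One then sets
\begin{equation}\label{galerkin}
\Pi_{Y_n}(du)=c_n\exp(-J(u))\,du,\qquad u\in Y_n.
\end{equation}
We call (\ref{galerkin}) the {\em Galerkin prior} of $J$ on $Y_n$. The unknown is estimated by the conditional mean ({\sc cm})
\begin{equation}\label{cm}
\UCM_{kn}=\frac{\int u\,\exp(-\frac12\|m_k-P_kAu\|^2)\,\Pi_{Y_n}(du)}{\int \exp(-\frac12\|m_k-P_kAu\|^2)\,\Pi_{Y_n}(du)}.
\end{equation}

Two basic examples behave in opposite ways. Lassas and Siltanen \cite{LS} showed that the total variation prior on an interval has no limit as $n\to\infty$ unless $J$ is multiplied by a growing factor, and that the limit is then Gaussian. Lassas, Saksman and Siltanen \cite{LSS} showed that Besov priors do converge, together with the estimates $\UCM_{kn}$. In their construction $Lu$ is the sequence of weighted coefficients of $u$ in an orthonormal wavelet basis, and $Y_n$ is spanned by the first $n$ of the same wavelets. Thus (\ref{galerkin}) is a product measure and its limit can be written down.

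The price of this independence is that the prior is tied to one basis, one dyadic grid and one discretization. For a translation-invariant wavelet transform, or for a curvelet or shearlet frame, the coefficients are strongly dependent under (\ref{galerkin}), and $\Pi_{Y_n}$ is not a marginal of $\Pi_{Y_{n+1}}$. There is then no evident candidate for a limit. We answer the following questions for every energy of the form (\ref{energy}):
\begin{itemize}
\item[(a)] {\bf When do the priors and the {\sc cm} estimates converge?}
\item[(b)] {\bf Does the limit depend on the choice of the spaces $Y_n$?}
\item[(c)] {\bf Does the limit retain the non-Gaussian information in $J$?}
\end{itemize}

Our only requirement on the spaces $Y_n$ is that they approximate every element of the energy space in the norm $J^{1/p}$. Convergence is studied in a Hilbert space $\HH$ that contains the energy space. Theorem \ref{thm:dichotomy} gives a dichotomy. Either there is a single probability measure $\Pi$ on $\HH$ such that $\Pi_{Y_n}\to\Pi$ for every choice of the spaces, or for every choice the mass of $\Pi_{Y_n}$ escapes to infinity. In the first case $\Pi$ is never Gaussian and inherits the symmetries of $J$ (Proposition \ref{prop:properties}), and $\UCM_{kn}$ converges as $k,n\to\infty$ (Theorem \ref{thm:cm}).

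Theorem \ref{thm:criterion} decides which case occurs. A weight $w:I\to[0,\infty]$ defines the quadratic energy
\begin{equation}\label{quadratic}
\|u\|_w^2=\int_I|Lu|^2\,w^{p-2}\,d\lambda .
\end{equation}
Call $w$ {\em admissible} if this is finite and $|Lu|\le w\|u\|_w$ wherever $w<\infty$, for all $u$ in the energy space. Then
\begin{quote}
{\em the Galerkin priors converge in $\HH$ if and only if, for some admissible weight $w$, the Gaussian measure with formal density $\exp(-\frac12\|u\|_w^2)$ lives on $\HH$.}
\end{quote}
There is a smallest admissible weight, and the covariance of its Gaussian measure agrees with that of $\Pi$ within a factor of four.

The criterion is easy to apply. It shows that the Littlewood--Paley norm of $B^s_{pp}(\R^d)$ defines a stationary and isotropic Besov prior, and that the $\ell^p$ norm of the coefficients in any frame defines a discretization-invariant prior. It also shows that finitely many convolution filters, none of them band-limited, never do. Finally, discretization invariance turns out to be a property of the norm and not of the function space: two standard equivalent norms on $B^s_{11}$ lie on opposite sides of the dichotomy.

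Throughout, the energy is held fixed as $n\to\infty$, as it is in variational regularization, and it is evaluated exactly or accurately on $Y_n$ (see Remark \ref{rem:quadrature}). We do not identify the limits that may appear in the divergent case after rescaling, and we make no claim that the {\sc cm} estimates have jumps.

We next describe related work. For $p=2$ the criterion is the classical Hilbert--Schmidt condition for Gaussian measures \cite{Gross}. Besov priors were developed further in \cite{DHS,ABDH,ADH}, and their random tree variants in \cite{KLSS}. Other convex priors have been built from independent coefficients \cite{HN}, or by a density with respect to a Gaussian measure \cite{YHL}. Convergence of posteriors under approximation of a given prior is studied in \cite{Lasanen}. For Gaussian continuum limits of finite-difference priors see \cite{Katsevich}, and for the solid-on-solid model, which is a lattice total variation prior, see \cite{AW}. Priors of the form (\ref{galerkin}) are called analysis priors in signal processing \cite{EMR}. We know of no earlier result giving them a non-Gaussian infinite-dimensional limit for a general redundant frame, and of no earlier necessary and sufficient condition.

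The proof has two parts. The first is that $\Pi_Y$ increases in convex order with $Y$. For this we combine Gaussian mixtures with the FKG inequality, a method due to Eskenazis, Nayar and Tkocz \cite{ENT}; closely related comparison inequalities are proved by Barthe and Klartag \cite{BK} and by Sellke \cite{Sellke}. The second part is a two-sided estimate of the covariance of $\Pi_Y$, independent of $\dim Y$, in terms of the weights of Lewis \cite{Lewis}. The contraction and comparison arguments for these weights follow Cohen and Peng \cite{CP}. Lewis weights have been used to bound isotropic constants \cite{Milman}, and expectations under $\Pi_Y$ serve as a substitute for them in \cite{JLLS}. To our knowledge the matrix inequality of Theorem \ref{thm:covariance} is new.

The plan is as follows. Section \ref{sec:example} illustrates the results with deblurring. Section \ref{sec:general} proves the dichotomy and Section \ref{sec:covariance} the criterion. Section \ref{sec:cm} treats the {\sc cm} estimates, and Section \ref{sec:applications} contains the applications. Appendix \ref{app} shows that the theory fails for $p>2$.

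We write $\preceq$ for the order of symmetric matrices, and $a\simeq b$ if $a/b$ is bounded above and below by positive constants. The quadratic Wasserstein distance on $\HH$ is denoted by $W_2$. A vector $\phi\in\HH$ is identified with the functional $u\mapsto\bra u,\phi\cet_\HH$.

\section{Example: deblurring with two equivalent Besov norms}\label{sec:example}

Let $Au$ be the convolution of $u$ with a Schwartz function on $\R^2$, observed in a bounded domain. Fix $0<s<1$. The space $B^s_{11}(\R^2)$ contains the indicator functions of bounded smooth domains, so its norm is a natural energy for images with edges. We compare two equivalent norms on it \cite{Triebel}. The statements of this section are proved in Sections \ref{sec:cm} and \ref{sec:applications}.

\subsection{The Gagliardo norm}
Let
$$
J(u)=\int|u(x)|\,dx+\iint\frac{|u(x)-u(y)|}{|x-y|^{2+s}}\,dx\,dy .
$$
This fractional analogue of total variation is not discretization-invariant. For every choice of the spaces $Y_n$, every nonzero test function $\phi$ and every $R>0$, the prior probability of $|\int u\phi|\le R$ tends to zero.

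\subsection{The Littlewood--Paley norm}
Let $\Delta_j$ be radial band-pass filters at the frequencies $2^j$, and let
$$
J(u)=\sum_{j\ge0}2^{js}\int|\Delta_ju(x)|\,dx .
$$
Now the Galerkin priors converge, and every choice of the spaces $Y_n$ gives the same limit $\Pi$. It is a non-Gaussian log-concave measure on distributions, invariant under all rigid motions of the plane, and
$$
\int\bra u,\phi\cet^2\,\Pi(du)\simeq\|\phi\|^2_{H^{1-s}} .
$$
The {\sc cm} estimates converge to the {\sc cm} estimate for $\Pi$. The energy can be read off from the limit, since the probability of a small ball centered at $h\in B^s_{11}$ is asymptotically $e^{-J(h)}$ times that of the ball centered at the origin.

Informally, a sample from either formal density would have to be a distribution. For a distribution the numbers $\Delta_ju(x)$ make sense, while $u(x)-u(y)$ does not. Admissible weights express this self-consistency precisely.

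\section{General theory of Galerkin priors}\label{sec:general}

The following is assumed in Sections \ref{sec:general}--\ref{sec:applications}.

\medskip
\noindent{\bf Assumption A.} {\sl Let $1\le p<2$, and let $(I,\lambda)$ be a $\sigma$-finite measure space. Let $X\ne\{0\}$ be a real separable Banach space and $L:X\to L^p(I,\lambda)$ a linear isometry, so that $J(u)=\|u\|_X^p$. Whenever $\HH$ appears, it is a separable Hilbert space in which $X$ is continuously embedded.}
\medskip

A regularization parameter can be absorbed in $\lambda$. Euclidean norms of vector-valued coefficients, as in isotropic total variation, are included because $|v|^p$ is a constant multiple of the integral of $|\theta\cdot v|^p$ over the unit sphere.

\begin{definition}\label{def:galerkin}
For a finite-dimensional subspace $Y\subset X$, let $\Pi_Y$ be the probability measure on $Y$ with density proportional to $e^{-J}$. A {\em discretization} of $X$ is a sequence of finite-dimensional subspaces $Y_n\subset X$, not necessarily nested, such that $\operatorname{dist}_X(u,Y_n)\to0$ for every $u\in X$.
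\end{definition}

For $\phi\in X^*$ we put
$$
V_Y(\phi)=\int\phi(u)^2\,\Pi_Y(du),\qquad T_Y=\int\|u\|_\HH^2\,\Pi_Y(du).
$$
Their suprema over all finite-dimensional $Y\subset X$ are denoted by $V(\phi)$ and $T$. We also fix one nested discretization $X_1\subset X_2\subset\cdots$.

We shall use two reductions. First, identify a finite-dimensional subspace with $\R^N$. Then $Lu(z)=a(z)\cdot u$ for some $a\in L^p(I;\R^N)$. Approximating $a$ by simple functions, we approximate $J$ uniformly on the unit sphere by {\em finite energies}
\begin{equation}\label{finite}
J(u)=\sum_{i=1}^r|a_i\cdot u|^p,
\end{equation}
where the nonzero vectors $a_i$ span $\R^N$. By dominated convergence, the integrals of functions of polynomial growth against the corresponding priors converge.

Second, let $q=p/2$, and let $\pi$ be the positive stable law with Laplace transform $\int e^{-s\kappa}\pi(d\kappa)=\exp(-(2s)^q)$. Then $e^{-|t|^p}=\int e^{-\kappa t^2/2}\pi(d\kappa)$. For a finite energy and $\kappa\in(0,\infty)^r$ set
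$$
G_\kappa=\Big(\sum_{i=1}^r\kappa_i\,a_ia_i^T\Big)^{-1}.
$$
The prior on $\R^N$ is then the mixture of Gaussian measures
\begin{equation}\label{mixture}
\int\mathcal N(0,G_\kappa)\,\nu(d\kappa),\qquad \nu(d\kappa)=c\,(\det G_\kappa)^{1/2}\,\pi^{\otimes r}(d\kappa).
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $Y\subset Y'$ be finite-dimensional subspaces of $X$. Then
\begin{equation}\label{convexorder}
\int F\,d\Pi_Y\le\int F\,d\Pi_{Y'}
\end{equation}
for every convex function $F$ of polynomial growth on $Y'$. Moreover,
\begin{equation}\label{w2}
W_2(\Pi_Y,\Pi_{Y'})^2\le T_{Y'}-T_Y .
\end{equation}
\end{lemma}

\begin{proof}
Both measures are centered, so after subtracting an affine function we may assume that $F\ge0$. We may also assume that the energy on $Y'=\R^N$ is finite and, by induction, that $Y=\{u:b\cdot u=0\}$ is a hyperplane.

The integral of $\exp(-u^TG_\kappa^{-1}u/2)$ over $Y$ is a constant times $(\det G_\kappa)^{1/2}\beta(\kappa)$, where $\beta(\kappa)=(b^TG_\kappa b)^{-1/2}$. Hence
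$$
\Pi_Y=\frac{\int\mathcal N(0,G'_\kappa)\,\beta(\kappa)\,\nu(d\kappa)}{\int\beta\,d\nu},\qquad
G'_\kappa=G_\kappa-\frac{G_\kappa bb^TG_\kappa}{b^TG_\kappa b}\preceq G_\kappa .
$$
By Jensen's inequality, $\int F\,d\mathcal N(0,G)$ increases with $G$. The matrix $G_\kappa$ decreases in each $\kappa_i$. Therefore $F^*(\kappa)=\int F\,d\mathcal N(0,G_\kappa)$ decreases and $\beta$ increases in each $\kappa_i$. Furthermore,
$$
\frac{\partial^2}{\partial\kappa_i\partial\kappa_j}\log(\det G_\kappa)^{1/2}=\frac12(a_i^TG_\kappa a_j)^2\ge0 .
$$
So $\nu$ has a log-supermodular density with respect to a product measure. The FKG inequality \cite{KR} states that increasing functions are positively correlated under such a measure. It gives
$$
\int F\,d\Pi_Y\le\frac{\int F^*\beta\,d\nu}{\int\beta\,d\nu}\le\int F^*\,d\nu=\int F\,d\Pi_{Y'} .
$$

By Strassen's theorem \cite{Strassen}, inequality (\ref{convexorder}) implies that there are random vectors $U,U'$ with laws $\Pi_Y,\Pi_{Y'}$ such that $\E(U'|U)=U$. Then $\E\|U'-U\|_\HH^2=T_{Y'}-T_Y$, which proves (\ref{w2}).
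\end{proof}

\begin{theorem}\label{thm:dichotomy}
For every discretization $(Y_n)$ and every $\phi\in X^*$ we have $V_{Y_n}(\phi)\to V(\phi)$ and $T_{Y_n}\to T$. If $(e_i)$ is an orthonormal basis of $\HH$, then $T=\sum_iV(e_i)$. Moreover:

\smallskip
\noindent{\rm (i)} If $T<\infty$, there is a probability measure $\Pi$ on $\HH$ such that
\begin{equation}\label{error}
W_2(\Pi_Y,\Pi)^2\le T-T_Y
\end{equation}
for every finite-dimensional $Y\subset X$. In particular $\Pi_{Y_n}\to\Pi$ in $W_2$ for every discretization, and $\int\bra u,\phi\cet_\HH^2\,d\Pi=V(\phi)$ for $\phi\in\HH$.

\smallskip
\noindent{\rm (ii)} If $T=\infty$, then $\Pi_{Y_n}(\|u\|_\HH\le R)\to0$ for every discretization and every $R>0$. Likewise, if $V(\phi)=\infty$, then $\Pi_{Y_n}(|\phi(u)|\le R)\to0$.
\end{theorem}

\begin{proof}
Let $Y$ have the basis $y_1,\dots,y_N$. Choose $y_i^n\in Y_n$ converging to $y_i$ in $X$, and let $Y^n\subset Y_n$ be their span. For large $n$ these vectors are independent, and $\|\sum_it_iy_i^n\|_X\ge c|t|$ with $c>0$ independent of $n$. Dominated convergence in the coordinates $t$ gives $V_{Y^n}(\phi)\to V_Y(\phi)$. By Lemma \ref{lem:monotone},
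$$
\liminf_n V_{Y_n}(\phi)\ge\lim_nV_{Y^n}(\phi)=V_Y(\phi).
$$
Taking the supremum over $Y$, we get $V_{Y_n}(\phi)\to V(\phi)$. The same argument gives $T_{Y_n}\to T$. The identity $T=\sum_iV(e_i)$ follows by monotone convergence along $(X_n)$.

(i) By (\ref{w2}), the measures $\Pi_{X_n}$ form a Cauchy sequence in the complete metric $W_2$. Let $\Pi$ be their limit. For any $Y$, two applications of (\ref{w2}) give
$$
W_2(\Pi_Y,\Pi_{Y+X_n})^2\le T-T_Y,\qquad W_2(\Pi_{Y+X_n},\Pi_{X_n})^2\le T-T_{X_n}.
$$
The last quantity tends to zero, and (\ref{error}) follows. Convergence in $W_2$ implies convergence of second moments.

(ii) The measures $\Pi_Y$ are log-concave. For a log-concave probability measure $\mu$ and a seminorm $S$ that is not almost surely zero, the inequalities of Borell \cite{Borell} and Lata{\l}a \cite{Latala} give
$$
\mu\Big(S\le\varepsilon\big(\textstyle\int S^2d\mu\big)^{1/2}\Big)\le C\varepsilon
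$$
with an absolute constant $C$. Apply this to $S=\|\cdot\|_\HH$ and to $S=|\phi|$.
\end{proof}

In case (i) we say that {\em the Galerkin priors converge in $\HH$}, and we call $\Pi$ the {\em canonical prior} of $J$. The next result answers question (c).

\begin{proposition}\label{prop:properties}
The canonical prior is symmetric and log-concave, and it has the following properties.

\smallskip
\noindent{\rm (i)} It is invariant under every bounded linear operator on $\HH$ that maps $X$ isometrically onto itself.

\smallskip
\noindent{\rm (ii)} If $\phi\in\HH$ is not orthogonal to $X$, there is $C>0$ such that $\Pi(\bra u,\phi\cet_\HH\ge t)\ge\frac12\exp(-Ct^p)$ for all large $t$. In particular, $\Pi$ is not Gaussian.

\smallskip
\noindent{\rm (iii)} Let $p=1$, and suppose that $Lu(z)=\bra u,\psi_z\cet_\HH$ for a measurable family $\psi_z\in\HH$. Let $B_\varepsilon$ be the ball of radius $\varepsilon$ in $\HH$ centered at the origin. Then
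$$
\lim_{\varepsilon\to0}\frac{\Pi(h+B_\varepsilon)}{\Pi(B_\varepsilon)}=e^{-J(h)}\qquad\mbox{for every }h\in X.
$$
\end{proposition}

\begin{proof}
Symmetry and log-concavity pass to weak limits \cite{Borell}.

(i) Such an operator $O$ maps $\Pi_{Y_n}$ to $\Pi_{OY_n}$, and $(OY_n)$ is again a discretization.

(ii) Choose $h\in X$ with $\bra h,\phi\cet_\HH=1$, and a discretization whose spaces contain $h$. By Chebyshev's inequality there is $R$ such that the set $B=\{|\bra u,\phi\cet_\HH|\le R\}$ satisfies $\Pi_{Y_n}(B)\ge\frac12$ for all $n$. Since $p\le2$, we have
$$
J(u+th)+J(u-th)\le2J(u)+2J(th).
$$
The symmetry of $B$ and the arithmetic--geometric mean inequality now give
$$
\Pi_{Y_n}(th+B)=c_n\int_{B\cap Y_n}\tfrac12\big(e^{-J(u+th)}+e^{-J(u-th)}\big)\,du\ge\tfrac12e^{-|t|^pJ(h)} .
$$
The set $th+B$ is closed, so $\Pi$ satisfies the same bound.

(iii) For $u\in\HH$ define
$$
D_h(u)=\int_I\big(|\bra u+h,\psi_z\cet_\HH|-|\bra u,\psi_z\cet_\HH|\big)\,d\lambda(z).
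$$
The integrand is bounded in absolute value by $|Lh(z)|$. Hence $D_h$ is bounded and continuous on $\HH$, and $D_h(0)=J(h)$. If $h\in Y_n$ and $F$ is bounded and continuous, a change of variables gives
$$
\int F(u-h)\,d\Pi_{Y_n}=\int F(u)\,e^{-D_h(u)}\,d\Pi_{Y_n}.
$$
This identity passes to $\Pi$, so $\Pi(h+B_\varepsilon)=\int_{B_\varepsilon}e^{-D_h}\,d\Pi$. Symmetry and log-concavity imply $\Pi(B_\varepsilon)>0$, and the claim follows from the continuity of $D_h$ at the origin.
\end{proof}

\begin{remark}\label{rem:quadrature}
{\rm The energy may be replaced on $Y_n$ by an approximation $J_n$ with $|J_n-J|\le\varepsilon_nJ$, provided that $\varepsilon_n\dim Y_n\to0$. Indeed, homogeneity gives $\int e^{\varepsilon J}d\Pi_Y=(1-\varepsilon)^{-\dim Y/p}$. Hence $e^{J-J_n}-1$ tends to zero in $L^2(\Pi_{Y_n})$, and the modified priors have the same weak limit.}
\end{remark}

\section{Quantitative estimates for the covariance}\label{sec:covariance}

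It remains to decide when $T$ is finite. We begin with a finite-dimensional subspace $Y=\R^N$, on which $Lu=a\cdot u$. For a positive definite matrix $S$, put
$$
H(S)=\int_{\{a\ne0\}}aa^T\,(a^TSa)^{q-1}\,d\lambda,\qquad \Phi(S)=H(S)^{-1}.
$$
Recall that $q=p/2\in[\frac12,1)$. The integrand is $O(|a|^p)$, and $H(S)$ is positive definite because $L$ is injective. The map $\Phi$ preserves order, and $\Phi(tS)=t^{1-q}\Phi(S)$. It is therefore a strict contraction for the complete metric
$$
d(S,S')=\min\{\log t:\ t\ge1,\ t^{-1}S\preceq S'\preceq tS\}.
$$
Its unique fixed point $S_Y$ is the {\em Lewis matrix} of $Y$; see \cite{Lewis,CP}.

The next theorem is the main estimate of the paper. Its proof shows that the covariance of $\Pi_Y$ solves the fixed point equation up to a factor of two.

\begin{theorem}\label{thm:covariance}
The covariance matrix $\Sigma$ of $\Pi_Y$ satisfies
$$
\tfrac14S_Y\preceq\Sigma\preceq4S_Y .
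$$
\end{theorem}

\begin{proof}
We shall show that
\begin{equation}\label{approxfixed}
\tfrac12\Phi(\Sigma)\preceq\Sigma\preceq2\Phi(\Sigma).
\end{equation}
This suffices. Indeed, let $t$ be the least number with $\Sigma\preceq tS_Y$. Then $\Sigma\preceq2\Phi(tS_Y)=2t^{1-q}S_Y$, so $t\le2t^{1-q}$ and $t\le2^{1/q}\le4$. The lower bound follows in the same way from the greatest $t$ with $tS_Y\preceq\Sigma$.

Both $\Sigma$ and $H(\Sigma)$ depend continuously on $a\in L^p(I;\R^N)$. So it is enough to prove (\ref{approxfixed}) for a finite energy (\ref{finite}).

\smallskip
{\em Upper bound.} For every measurable $f\ge0$,
\begin{equation}\label{sizebias}
\int\kappa f(\kappa)\,\pi(d\kappa)=\frac{q2^q}{\Gamma(1-q)}\int_0^\infty\!\!\int f(\kappa+x)\,\pi(d\kappa)\,x^{-q}\,dx .
\end{equation}
In fact, for $f(\kappa)=e^{-s\kappa}$ both sides equal $q2^qs^{q-1}\exp(-(2s)^q)$, and a measure is determined by its Laplace transform.

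Let $\E$ denote expectation under the measure $\nu$ in (\ref{mixture}), and write $G=G_\kappa$ and $g_i=a_i^TGa_i$. Then $\Sigma=\E G$. For $\phi\in\R^N$, the identity $G=GG^{-1}G$ gives
$$
\phi^T\Sigma\phi=\sum_i\E\big[\kappa_i\,(\phi^TGa_i)^2\big].
$$
When $\kappa_i$ is replaced by $\kappa_i+x$, both the vector $Ga_i$ and the number $\det G$ are divided by $1+xg_i$. We apply (\ref{sizebias}) in the variable $\kappa_i$ to the function $(\phi^TGa_i)^2(\det G)^{1/2}$ and obtain
\begin{align*}
\E\big[\kappa_i(\phi^TGa_i)^2\big]
&=\frac{q2^q}{\Gamma(1-q)}\,\E\Big[(\phi^TGa_i)^2\int_0^\infty\frac{x^{-q}\,dx}{(1+xg_i)^{5/2}}\Big]\\
&=b_q\,\E\big[(\phi^TGa_i)^2g_i^{q-1}\big],
\end{align*}
where
$$
b_q=\frac{q2^q\,\Gamma(q+\frac32)}{\Gamma(\frac52)}\ge\frac{2^{-1/2}}{\Gamma(\frac52)}>\frac12 .
$$
By the Cauchy--Schwarz inequality and the concavity of $g\mapsto g^{1-q}$,
$$
\E\big[(\phi^TGa_i)^2g_i^{q-1}\big]\ge\frac{(\phi^T\Sigma a_i)^2}{\E g_i^{1-q}}\ge(\phi^T\Sigma a_i)^2\,(a_i^T\Sigma a_i)^{q-1}.
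$$
Summation over $i$ yields $\Sigma\succeq\frac12\Sigma H(\Sigma)\Sigma$. Thus $\Sigma^{-1}\succeq\frac12H(\Sigma)$, which is the upper bound in (\ref{approxfixed}).

\smallskip
{\em Lower bound.} For fixed vectors $a_i$ all quantities are continuous in $p$, so we may assume that $p>1$. Let
$$
\mathcal I=\int\nabla J\,\nabla J^T\,d\Pi_Y .
$$
Integration by parts gives $\int u\,\nabla J^T\,d\Pi_Y=\mathrm{Id}$, and hence the Cram\'er--Rao bound $\Sigma\succeq\mathcal I^{-1}$. Since $\nabla J\in W^{1,1}_{\rm loc}$, it also gives
$$
\mathcal I=\int\nabla^2J\,d\Pi_Y=p(p-1)\sum_ia_ia_i^T\int|a_i\cdot u|^{p-2}\,d\Pi_Y .
$$
The variable $a_i\cdot u$ has an even log-concave density with variance $\sigma_i^2=a_i^T\Sigma a_i$. Such a density is at most $1/(\sqrt2\sigma_i)$, see \cite{Hensley}. Among densities with this bound, the mean of $|t|^{p-2}$ is largest for the uniform density on $|t|\le\sigma_i/\sqrt2$. Therefore
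$$
p(p-1)\int|a_i\cdot u|^{p-2}\,d\Pi_Y\le p\,(\sigma_i/\sqrt2)^{p-2}\le2\sigma_i^{p-2}.
$$
So $\mathcal I\preceq2H(\Sigma)$, and $\Sigma\succeq\frac12\Phi(\Sigma)$.
\end{proof}

We now pass to the whole space $X$. In (\ref{quadratic}) the integrand is taken to be zero where $Lu=0$ or $w=\infty$.

\begin{definition}\label{def:admissible}
A measurable function $w:I\to[0,\infty]$ is {\em admissible} for a subspace $Y\subset X$ if every $u\in Y$ satisfies $\|u\|_w<\infty$ and
$$
|Lu|\le w\,\|u\|_w\qquad\mbox{almost everywhere on }\{w<\infty\}.
$$
When no subspace is mentioned, we mean $Y=X$. For $\phi\in X^*$ we set
$$
K_w(\phi)=\sup\{\phi(u)^2:\ u\in X,\ \|u\|_w\le1\}\in[0,\infty].
$$
\end{definition}

If $w$ is admissible for $Y$ and $u\in Y$, then $\|u\|_w^2\le\|u\|_X^p\|u\|_w^{2-p}$. Consequently
\begin{equation}\label{dominated}
\|u\|_w\le\|u\|_X,\qquad |Lu|\le w\,\|u\|_X\quad\mbox{a.e. on }\{w<\infty\}.
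\end{equation}

\begin{lemma}\label{lem:minimal}
For finite-dimensional $Y$, the weight $w_Y=(a^TS_Ya)^{1/2}$ is admissible for $Y$, and $\|u\|_{w_Y}^2=u^TS_Y^{-1}u$ on $Y$. Every weight $w$ that is admissible for $Y$ satisfies $w\ge w_Y$ almost everywhere.
\end{lemma}

\begin{proof}
The formula for $\|u\|_{w_Y}$ is the equation $H(S_Y)=S_Y^{-1}$. Admissibility then follows from the Cauchy--Schwarz inequality.

Let $w$ be admissible for $Y$, and let $t\ge0$ be the least number such that $\|u\|_w^2\le t\,u^TS_Y^{-1}u$ on $Y$. Using a countable dense set of vectors $u$, we see that at almost every point of $\{w<\infty\}$
$$
(a\cdot u)^2\le t\,w^2\,u^TS_Y^{-1}u\qquad\mbox{for all }u\in Y.
$$
The choice $u=S_Ya$ gives $w_Y^2\le tw^2$ there. If $t>1$, it follows that $w^{p-2}\le t^{1-q}w_Y^{p-2}$ on $\{a\ne0\}$. Then $\|u\|_w^2\le t^{1-q}u^TS_Y^{-1}u$, which contradicts the choice of $t$. Hence $t\le1$ and $w\ge w_Y$.
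\end{proof}

\begin{theorem}\label{thm:criterion}
There is a smallest admissible weight $w_*$, and
\begin{equation}\label{twosided}
\tfrac14K_{w_*}(\phi)\le V(\phi)\le4K_{w_*}(\phi)\qquad\mbox{for all }\phi\in X^*.
\end{equation}
The following conditions are equivalent:

\smallskip
\noindent{\rm (i)} The measures $\Pi_{Y_n}$ have a weakly convergent subsequence in $\HH$ for some discretization.

\smallskip
\noindent{\rm (ii)} The measures $\Pi_{Y_n}$ converge in $W_2$ for every discretization, and the limit does not depend on the discretization.

\smallskip
\noindent{\rm (iii)} For some admissible weight $w$, the seminorm $\|\cdot\|_w$ is a norm and the inclusion $(X,\|\cdot\|_w)\to\HH$ is Hilbert--Schmidt.
\end{theorem}

\begin{proof}
Write $w_n=w_{X_n}$. As $w_{n+1}$ is admissible for $X_n$, Lemma \ref{lem:minimal} shows that $w_n\le w_{n+1}$. Let $w_*=\lim w_n$. By the same lemma, every admissible weight is at least $w_*$.

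Let $u\in X_0:=\bigcup_nX_n$. Dominated convergence gives $\|u\|_{w_n}\downarrow\|u\|_{w_*}$. Letting $n\to\infty$ in $|Lu|\le w_n\|u\|_{w_n}$, we see that $w_*$ is admissible for $X_0$. In particular $\|u\|_{w_*}\le\|u\|_X$ on $X_0$. A sequence converging in $X$ has a subsequence along which $Lu$ converges almost everywhere, so Fatou's lemma extends this bound to $X$. Thus $\|\cdot\|_{w_*}$ is a continuous seminorm on $X$, and admissibility extends to $X$ as well.

Next put
$$
K_n(\phi)=\sup\{\phi(u)^2:\ u\in X_n,\ \|u\|_{w_n}\le1\}=\phi^TS_{X_n}\phi .
$$
Since $\|\cdot\|_{w_*}\le\|\cdot\|_{w_n}$, the numbers $K_n(\phi)$ are at most $K_{w_*}(\phi)$. They increase with $n$; let $K$ be their limit. If $K<\infty$, then $\phi(u)^2\le K\|u\|_{w_n}^2$ for $u\in X_0$ and large $n$. Hence $\phi(u)^2\le K\|u\|_{w_*}^2$ on $X_0$, and by continuity on $X$. So $K=K_{w_*}(\phi)$ in all cases. Theorem \ref{thm:covariance} gives
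$$
\tfrac14K_n(\phi)\le V_{X_n}(\phi)\le4K_n(\phi),
$$
and (\ref{twosided}) follows as $n\to\infty$.

By Theorem \ref{thm:dichotomy}, each of (i) and (ii) is equivalent to $T=\sum_iV(e_i)<\infty$. By (\ref{twosided}) this means that $\sum_iK_{w_*}(e_i)<\infty$. For a given $w$, the property in (iii) is equivalent to $\sum_iK_w(e_i)<\infty$, the sum being the squared Hilbert--Schmidt norm. Finally, $K_{w_*}\le K_w$ for every admissible $w$, because $w_*\le w$ and $p<2$.
\end{proof}

\section{Convergence of conditional mean estimates}\label{sec:cm}

Suppose that the Galerkin priors converge in $\HH$. Let $Z$ be a separable Hilbert space, $A:\HH\to Z$ a bounded operator and $\Noise$ white noise on $Z$. Let $P_k$ be orthogonal projections of finite rank converging strongly to the identity on $Z$.

The data are $m_k=P_km$, where $m=g+\Noise$ and $g\in Z$ is arbitrary. One may think of $g$ as the image of the true object under $A$. As in \cite{LSS}, the data are not assumed to come from the discretized model. For $y\in Z$ put
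$$
\ell(y)=\exp\big(\bra m,y\cet-\tfrac12\|y\|_Z^2\big).
$$
For a Lipschitz map $F$ from $\HH$ to a separable Hilbert space, define
$$
N_{kn}(F)=\int F(u)\,\ell(P_kAu)\,\Pi_{Y_n}(du),\qquad N(F)=\int F(u)\,\ell(Au)\,\Pi(du).
$$
The posterior expectations of $F$ in the discrete and the continuum model are $N_{kn}(F)/N_{kn}(1)$ and $N(F)/N(1)$. For $F(u)=u$ the former is $\UCM_{kn}$ from (\ref{cm}), and we denote the latter by $\UCM$.

\begin{theorem}\label{thm:cm}
For every discretization and every such $F$,
$$
\lim_{k,n\to\infty}\frac{N_{kn}(F)}{N_{kn}(1)}=\frac{N(F)}{N(1)}\qquad\mbox{in probability.}
$$
In particular $\UCM_{kn}\to\UCM$ in $\HH$ in probability, and $\UCM$ does not depend on the spaces $Y_n$ or on the projections $P_k$.
\end{theorem}

\begin{proof}
The laws of $g+\Noise$ and $\Noise$ are equivalent by the Cameron--Martin theorem. So it is enough to treat $g=0$. Then $\ell(y)$ is the density of the law of $y+\Noise$ with respect to that of $\Noise$. Hence $\E\ell(y)=1$, and Pinsker's inequality gives $\E|\ell(y)-\ell(y')|\le\|y-y'\|_Z$.

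Let $(U_n,U)$ be an optimal coupling of $\Pi_{Y_n}$ and $\Pi$, independent of the noise. Then
\begin{align*}
\E\|N_{kn}(F)-N(F)\|&\le\E\|F(U_n)-F(U)\|+\E\big[\|F(U)\|\,\|P_kAU_n-AU\|_Z\big]\\
&\le C\,(T-T_{Y_n})^{1/2}+C\,\big(\E\|AU-P_kAU\|_Z^2\big)^{1/2}.
\end{align*}
Here we used (\ref{error}) and the Cauchy--Schwarz inequality, and $C$ depends only on $F$, $\|A\|$ and $T$. Both terms tend to zero. The same holds for $F=1$, and $0<N(1)<\infty$ almost surely.
\end{proof}

\section{Results for Besov, frame and filter priors}\label{sec:applications}

\subsection{Isotropic Besov priors}
Let $(\chi_j)_{j\ge0}$ be a standard smooth dyadic partition of unity on $\R^d$, with radial functions $\chi_j\ge0$, and put $\Delta_j=\chi_j(D)$. For $s\in\R$ equip $X=B^s_{pp}(\R^d)$ with the energy
$$
J(u)=\sum_{j\ge0}2^{jsp}\,\|\Delta_ju\|_{L^p}^p .
$$
Let $t=s+d/2-d/p$, so that $X$ is densely embedded in $H^t(\R^d)$. Fix $\tau>d/2$. For $r\le t$, let $\HH_r$ be the space of distributions with finite norm $\|\bra x\cet^{-\tau}\bra D\cet^ru\|_{L^2}$, where $\bra x\cet=(1+|x|^2)^{1/2}$.

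\begin{corollary}\label{cor:besov}
The Galerkin priors of $J$ converge in $\HH_r$ if and only if $r<s-d/p$. The canonical prior is non-Gaussian and invariant under all rigid motions of $\R^d$. For Schwartz functions $\phi$,
$$
\int\bra u,\phi\cet^2\,\Pi(du)\simeq\|\phi\|_{H^{-t}}^2 .
$$
For $p=1$ the conclusion of Proposition \ref{prop:properties}(iii) holds.
\end{corollary}

\begin{proof}
Here $I=\{0,1,\dots\}\times\R^d$ and $Lu(j,x)=\Delta_ju(x)$, and $\lambda$ is $2^{jsp}dx$ on the $j$th copy of $\R^d$. Let $w(j,x)=B\,2^{j(d/p-s)}$ with a constant $B>0$. Then
$$
\|u\|_w^2=B^{p-2}\sum_j2^{2jt}\|\Delta_ju\|_{L^2}^2\simeq\|u\|_{H^t}^2 .
$$
Bernstein's inequality gives
$$
|\Delta_ju(x)|\le C2^{jd/2}\|\Delta_ju\|_{L^2}\le CB^{-p/2}\,w(j,x)\,\|u\|_w .
$$
So $w$ is admissible for large $B$, and $w_*\le w$.

Conversely, the kernel $k_j$ of $\Delta_j$ satisfies $\|k_j\|_X\le C2^{j(s+d-d/p)}$ and $\Delta_jk_j(0)\ge c2^{jd}$. Applying (\ref{dominated}) to the translates of $k_j$ by rational vectors, we get $w_*\ge c2^{j(d/p-s)}$. Thus $\|u\|_{w_*}\simeq\|u\|_{H^t}$.

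The inclusion $H^t\to\HH_r$ is Hilbert--Schmidt exactly when the operator $\bra x\cet^{-\tau}\bra D\cet^{r-t}$ is Hilbert--Schmidt on $L^2$. This holds if and only if $r<t-d/2=s-d/p$. Rigid motions are bounded on $\HH_r$ and isometric on $X$, and the functionals $u\mapsto\Delta_ju(x)$ are continuous on $\HH_r$. Now apply Theorem \ref{thm:criterion} and Proposition \ref{prop:properties}.
\end{proof}

The threshold $s-d/p$ is the same as for the wavelet priors on the torus in \cite{LSS}. The values $d=2$ and $s=p=1$ give a stationary and isotropic counterpart of the $B^1_{11}$ prior proposed there.

\subsection{Frame priors}
Let $(\psi_i)$ be a countable family in $H^{-t}(\T^d)$, and let $b_i>0$. Suppose that
\begin{equation}\label{frame}
\|u\|_{H^t}^2\le C\sum_ib_i^2\,\bra u,\psi_i\cet^2\qquad\mbox{for all }u\in H^t(\T^d).
\end{equation}
Let $J(u)=\sum_i|b_i\bra u,\psi_i\cet|^p$. The functions in $H^t$ of finite energy form a separable Banach space; let $X$ be this space or any nonzero closed subspace of it.

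\begin{corollary}\label{cor:frame}
The Galerkin priors of $J$ converge in $H^r(\T^d)$ for every $r<t-d/2$.
\end{corollary}

\begin{proof}
Take $Lu(i)=b_i\bra u,\psi_i\cet$ with the counting measure. The weight $w=1$ is admissible, because $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$. By (\ref{frame}) the inclusion $(X,\|\cdot\|_w)\to H^r$ factors through $H^t$, so it is Hilbert--Schmidt.
\end{proof}

No localization or independence of the $\psi_i$ is needed. Condition (\ref{frame}) holds with $t=0$ for every frame of $L^2$ when $\inf b_i>0$. This includes curvelet and shearlet frames and unions of bases.

For an orthonormal wavelet basis with Besov weights $b_i$, the spans of the first $n$ wavelets form a discretization. Hence the canonical prior is the Besov prior of \cite{LSS}. It is now also the limit of every finite element or spectral discretization of the same energy in the sense of Definition \ref{def:galerkin}.

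\subsection{Energies without a limit}
If $w_*=\infty$ almost everywhere, then $\|\cdot\|_{w_*}=0$, and (\ref{twosided}) gives $V(\phi)=\infty$ for every nonzero $\phi\in X^*$. By Theorem \ref{thm:dichotomy}, every such linear functional of the unknown then escapes to infinity, whatever the discretization. We call such an energy {\em totally divergent}.

\begin{corollary}\label{cor:divergent}
The following energies are totally divergent in every dimension $d$:

\smallskip
\noindent{\rm (i)} the total variation $\int_D|\nabla u|$ on $W^{1,1}_0(D)$, for a bounded open set $D\subset\R^d$;

\smallskip
\noindent{\rm (ii)} the Gagliardo norm $\int|u|+\iint|u(x)-u(y)|\,|x-y|^{-d-s}$ on $B^s_{11}(\R^d)$, for $0<s<1$;

\smallskip
\noindent{\rm (iii)} the energy $\sum_{j=1}^N\|\psi_j*u\|_{L^p(\T^d)}^p$, where each $\psi_j$ is a real distribution with infinitely many nonzero Fourier coefficients. Here $X$ is the completion of the trigonometric polynomials modulo those of zero energy.
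\end{corollary}

\begin{proof}
(i) Take $Lu(x,\theta)=\theta\cdot\nabla u(x)$ for unit vectors $\theta$. Choose test functions $\eta_1,\dots,\eta_d$ with $\eta_i(x)=x_i$ on the unit ball. Consider the countable family $u(x)=\varepsilon\eta_i((x-y)/\varepsilon)$, with $y$ and $\varepsilon$ rational and with support in $D$. For each $(x,\theta)$ it contains functions with $|Lu(x,\theta)|\ge d^{-1/2}$ and arbitrarily small norm. By (\ref{dominated}), $w_*=\infty$ almost everywhere.

(ii) Argue in the same way with $u(x)=\eta((x-y)/\varepsilon)$, where the test function $\eta$ equals one on the unit ball. The norm of $u$ is $O(\varepsilon^{d-s})$. For any two distinct points there are such functions, with arbitrarily small $\varepsilon$, that equal one at the first point and zero at the second.

(iii) Here $I$ consists of $N$ copies of $\T^d$. A translate of an admissible weight is admissible. By minimality, $w_*$ is therefore almost everywhere equal to a constant $w_j>0$ on the $j$th copy. Let $\mathcal J=\{j:w_j<\infty\}$ and
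$$
Q(\xi)=\sum_{j\in\mathcal J}w_j^{p-2}|\hat\psi_j(\xi)|^2,\qquad\mbox{so that}\qquad\|u\|_{w_*}^2=\sum_\xi Q(\xi)|\hat u(\xi)|^2 .
$$
For $j\in\mathcal J$, admissibility gives $|\psi_j*u(0)|\le w_j\|u\|_{w_*}$ for all trigonometric polynomials $u$. Optimizing over $u$, we get
$$
\sum_{\xi:\,Q(\xi)>0}\frac{|\hat\psi_j(\xi)|^2}{Q(\xi)}\le w_j^2 .
$$
Multiply by $w_j^{p-2}$ and sum over $j\in\mathcal J$. The result is
$$
\#\{\xi:Q(\xi)>0\}\le\sum_{j\in\mathcal J}w_j^p<\infty .
$$
The left side is infinite unless $\mathcal J$ is empty.
\end{proof}

Part (iii) shows that the failure found in \cite{LS} cannot be repaired by adding higher derivatives or by smoothing the filters with a Gaussian kernel. The infinitely many scales in Corollary \ref{cor:besov} are essential.

\appendix

\section{Dependence on the discretization for $p>2$}\label{app}

We show that Theorem \ref{thm:dichotomy} fails for every $p>2$, already for $X=\ell^p$. This space is isometric to $B^s_{pp}(\T^d)$ with the wavelet norm of \cite{LSS}. Let $(e_i)$ be its standard basis. For the discretization $\operatorname{span}(e_1,\dots,e_n)$, the first coordinate has density proportional to $e^{-|t|^p}$ for all $n$.

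Choose $1/p<\gamma<1/2$. Let $Y_n$ be spanned by $e_2,\dots,e_n$, by the vectors $e_{n+2i-1}+e_{n+2i}$ with $1\le i\le n$, and by
$$
v_n=e_1+n^{-\gamma}\sum_{i=1}^n(e_{n+2i-1}-e_{n+2i}).
$$
Since $\|v_n-e_1\|_p^p=2n^{1-\gamma p}\to0$, this is also a discretization. Under $\Pi_{Y_n}$ the first coordinate has the even log-concave density
$$
\varrho_n(t)=c_n\,e^{-|t|^p}\,h(n^{-\gamma}t)^n,\qquad h(y)=\int_\R e^{-|x+y|^p-|x-y|^p}\,dx .
$$
The function $h$ is even and twice continuously differentiable, and
$$
h''(0)=-2p(p-1)\int_\R|x|^{p-2}e^{-2|x|^p}\,dx<0 .
$$
As $n^{1-2\gamma}\to\infty$, the ratio $\theta_n=\varrho_n(\varepsilon)/\varrho_n(0)$ tends to zero for each $\varepsilon>0$. By log-concavity, the probability of $|t|>\varepsilon$ is at most $\theta_n/(1-\theta_n)$. So the first coordinate converges to zero in distribution, and the two discretizations give it different limit laws.

\end{document}
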